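\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{fact}[teor]{Fact}
\newtheorem{defin}[teor]{Definition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{remark}[teor]{Remark}
\newtheorem{question}[teor]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[teor]{Example}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Gst}{G^{\mathrm{st}}}
\newcommand{\Gso}{G^{\mathrm{st},0}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}

\title{The structure of maximal stable quotients\\ of definable groups in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

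\begin{document}
\maketitle

\begin{abstract}
We describe the stable hyperdefinable quotients of a group $G$ definable in an NIP theory. We obtain three results.
\begin{itemize}
\item Every type-definable subgroup $H$ with $G/H$ stable is an intersection of definable approximate subgroups.
\item The maximal stable quotient $G/\Gst$ is an inverse limit of Lie groups, and $[G^{00},\Gso]\le\Gst$. If $G=G^{00}$, then $G/\Gst$ is a central extension of an inverse limit of stable definable groups, with divisible kernel.
\item If $G$ has finite exponent, then $\Gst=\Gso$. This settles a problem of Krupi\'nski and Portillo in the negative.
\end{itemize}
\end{abstract}

\section{Introduction}

Much of stable group theory rests on a theorem of Hrushovski: in a stable theory, every type-definable group is an intersection of definable groups (see \cite[Ch.~1, Lemma 6.18]{Pil96}). Quotients by type-definable normal subgroups are therefore just inverse limits of definable groups. In NIP theories new objects appear. The best known is the compact group $G/G^{00}$, where $G^{00}$ is the least type-definable subgroup of bounded index \cite{She08}. Haskel and Pillay \cite{HP18} found a larger canonical quotient, based on the following notion.

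\begin{defin}\label{def:stable}
Let $Y$ be a set hyperdefinable over $A$. We call $Y$ \emph{stable} if $(a_0,b_1)\equiv_A(a_1,b_0)$ whenever $(a_i,b_i)_{i<\omega}$ is $A$-indiscernible and all the $a_i$ lie in $Y$.
\end{defin}

They proved that a group $G$ definable in an NIP theory has a least type-definable subgroup $\Gst$ with stable quotient. They also introduced $\Gso$, the intersection of the definable subgroups with stable quotient. The group $G/\Gso$ is an inverse limit of stable definable groups, so classical stability theory applies to it. By contrast, $G/\Gst$ is stable only in the sense of continuous logic. Stable metric groups include Hilbert spaces and probability algebras, for which nothing like Hrushovski's theorem holds. So one would like to know which groups can occur as $G/\Gst$, and how far $\Gst$ can be from $\Gso$.

Krupi\'nski and Portillo (\cite{KP22}, see also \cite[Chapter 3]{Por24}) showed that $\Gst=G^{00}$ in distal theories. Solving a problem from \cite{HP18}, they also showed that the gap between $\Gst$ and $\Gso$ need not come from $G/G^{00}$. In a saturated extension $G$ of $(\R,+,[0,1])$ one has $G=G^{00}=\Gso$, while $\Gst$ is the group of infinitesimals. They then asked for a group of finite exponent with $G^{00}\ne\Gst\ne\Gso$ \cite[Problem 3.4.5]{Por24}.

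In their example $\Gst$ is the intersection of the intervals $[-1/n,1/n]$, which are approximate subgroups. Our main result says that this is a general phenomenon. Recall that $A\subseteq G$ is an \emph{approximate subgroup} if $1\in A=A^{-1}$ and finitely many left translates of $A$ cover $AA$.

\begin{teor}\label{thm:main}
Let $G$ be a group definable in an NIP theory, and $H$ a type-definable subgroup with $G/H$ stable. For every definable $D\supseteq H$ there is a definable approximate subgroup $A$ with $H\subseteq A\subseteq D$. If $H$ is normal, $A$ can be chosen invariant under conjugation.
\end{teor}

For a normal type-definable subgroup $L$, we give $G/L$ the group topology in which the images of the definable supersets of $L$ form a basis of neighbourhoods of $1$. If $L$ has bounded index, this is the logic topology. Our Lie groups may have any number of components, so discrete groups are included.

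\begin{teor}\label{thm:structure}
Let $G$ be a group definable in an NIP theory.
\begin{enumerate}
\item The topological group $G/\Gst$ is an inverse limit of Lie groups.
\item $[G^{00},\Gso]\le\Gst$.
\item If $G=G^{00}$, then $\Gso/\Gst$ is a divisible central subgroup of $G/\Gst$.
\end{enumerate}
\end{teor}

Thus, in the series
$$G\ \ge\ G^{00}\ \ge\ G^{00}\cap\Gso\ \ge\ \Gst,$$
the first factor is compact, the second embeds in an inverse limit of stable definable groups, and the third is abelian. In finite exponent we recover the full conclusion of Hrushovski's theorem.

\begin{teor}\label{thm:exponent}
Let $G$ be a group definable in an NIP theory, and assume that $G/\Gst$ has finite exponent. Then every type-definable subgroup with stable quotient is an intersection of definable subgroups. In particular, $\Gst=\Gso$.
\end{teor}

So the group asked for by Krupi\'nski and Portillo does not exist. Neither NIP nor stability can be removed from Theorem \ref{thm:main}, as we show in Section \ref{sec:examples}.

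Two earlier results are close to ours. Ben Yaacov \cite{BY10} proved that type-definable groups in $\aleph_0$-stable continuous theories are definable in the metric sense. This does not apply to $G/\Gst$, which need not be $\aleph_0$-stable. Krupi\'nski and Portillo \cite[Proposition 3.4.8]{Por24} proved that in an abelian group of finite exponent, a subgroup $\bigcap_n D_n$, with $D_n$ definable and symmetric, $D_{n+1}+D_{n+1}\subseteq D_n$ and $D_{n+1}$ generic in $D_n$, is an intersection of definable subgroups. They concluded that an example would have to violate this genericity. Theorem \ref{thm:main} shows that genericity can always be arranged.

The proof has three steps. First, a shattering argument shows that independent products of small elements stay close to one another, however many factors there are. This gives a small normal subgroup $N$ modulo which a definable superset $V$ of $\Gst$ is bounded. Second, honest definitions \cite{CS13} and an idempotent ultrafilter give a definable set $E$ such that $EV^3$ is covered by finitely many translates of $E$. Third, we take an approximate stabilizer of the types of maximal rank in $E$.

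The shattering argument is of the same kind as the one used by Bourneuf, Kiladjian and Thomass\'e \cite{BKT26} for the gap Hamming problem. The use of the idempotent comes from the Galvin--Glazer proof of Hindman's theorem (see \cite{HS12}), and idempotents entered the study of definable groups through \cite{New09}. The ranks are the metric Cantor--Bendixson ranks of \cite{BU10}. The passage from approximate subgroups to Lie groups follows \cite{Hru12}.

\subsection*{Structure of the paper}

Section \ref{sec:background} fixes notation and lists the facts we quote. Section \ref{sec:basic} develops the consequences of stability that we need. In Section \ref{sec:normal} we construct the subgroup $N$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorems \ref{thm:structure} and \ref{thm:exponent} in Section \ref{sec:structure}. The last section contains two examples and two questions.

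\section{Background}\label{sec:background}

\subsection{Model theory}

Until Section \ref{sec:examples}, $T$ is a complete NIP theory and $\C$ is a monster model of $T$, whose degree of saturation is a strong limit cardinal greater than $|T|$. Global types are realized in a larger monster model $\C'$. We fix a definable group $G=G(\C)$ and, after naming parameters, assume that it is $\emptyset$-definable.

For $X\subseteq G$, $X^n$ is the set of products of $n$ elements of $X$. We call $X$ \emph{symmetric} if $1\in X=X^{-1}$, and \emph{normal} if it is invariant under conjugation. If $X$ is normal, then $XY=YX$ for every $Y\subseteq G$. For type-definable $X$, we write $[X]$ for the closed set of types in $S_G(\C)$ concentrating on $X$. The group $G$ acts on $S_G(\C)$ by left and right translations.

A \emph{CL-formula} is a real-valued function on a definable set which is a uniform limit of definable functions with finite range. Parameters are allowed. CL-formulas extend continuously to type spaces. They are closed under continuous combinations, uniform limits, and suprema over definable sets. If $f$ is a CL-formula and $r<s$, then some definable set lies between $\{f\le r\}$ and $\{f<s\}$.

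We use honest definitions in the following form (\cite{CS13}, see also \cite[Section 3.1]{Sim15}).

\begin{fact}\label{fact:honest}
Let $X\subseteq G$ be externally definable, that is, the trace on $G$ of a set definable in $\C'$. There is a formula $\theta(x,z)$ without parameters such that for every finite $X_0\subseteq X$ some $c\in\C$ satisfies $X_0\subseteq\theta(G,c)\subseteq X$.
\end{fact}

\subsection{Stable quotients}

\begin{fact}[{\cite[Theorem 1.1]{HP18}}]\label{fact:HP}
There is a least type-definable subgroup $\Gst$ of $G$ with $G/\Gst$ stable. It is normal and $\emptyset$-type-definable.
\end{fact}

Hence, for a type-definable subgroup $H$, the quotient $G/H$ is stable exactly when $H\ge\Gst$. The next fact is taken from \cite[Section 2]{KP22}, or \cite[Corollary 3.1.6]{Por24}, after naming the parameters of $f$.

\begin{fact}\label{fact:stable}
Let $f(x,y)$ be a CL-formula, with $x$ ranging over $G$, whose value depends only on $x\Gst$ and $y$.
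\begin{enumerate}
\item In no model are there $\varepsilon>0$ and $(a_i,b_i)_{i<\omega}$ with $|f(a_i,b_j)-f(a_j,b_i)|\ge\varepsilon$ for all $i<j$.
\item For every $q\in S_G(\C)$, the function $y\mapsto f(q,y)$ is a CL-formula.
\item Over a model of size at most $2^{|T|}$, the elements of $G/\Gst$ have at most $2^{|T|}$ types.
\end{enumerate}
\end{fact}

Let $\U$ be the family of all $\emptyset$-definable, symmetric, normal subsets of $G$ containing $\Gst$. The next remark follows from compactness, since the intersection of all conjugates of a definable set is definable.

\begin{remark}\label{rem:roots}
Let $H$ be a type-definable subgroup, $D\supseteq H$ a definable set, and $n\ge1$. There is a definable symmetric $D_1\supseteq H$ with $D_1^n\subseteq D$. If $H$ is normal, $D_1$ can be taken normal. If $H=\Gst$, it can be taken in $\U$.
\end{remark}

A definable subgroup $K_b\ge\Gst$ contains some $U\in\U$. The intersection of all the sets $K_{b'}$ which are subgroups containing $U$ is $\emptyset$-definable. So $\Gso$ is the intersection of the $\emptyset$-definable subgroups containing $\Gst$.

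\subsection{Ultrafilters and Lie groups}

Let $\beta G$ be the space of all ultrafilters on the set $G$. It is a semigroup under
$$X\in p*q\iff\{g\in G: g^{-1}X\in q\}\in p.$$
Thus $p*q=\lim_{g\to p}gq$. The definable sets in an ultrafilter $p$ form a global type, which we also denote by $p$. The resulting map $\beta G\to S_G(\C)$ is continuous and commutes with left translations. For a subgroup $C$, we identify $\beta C$ with the set of ultrafilters containing $C$.

\begin{fact}[Ellis, see \cite{HS12}]\label{fact:ellis}
The semigroup $\beta C$ has a minimal left ideal $I$. Such an ideal contains an idempotent, and it equals the closure of $Cp$ for every $p\in I$.
\end{fact}

\begin{fact}[Gleason--Yamabe, see \cite{Tao14}]\label{fact:GY}
Let $\mathcal G$ be a locally compact group and $O$ a neighbourhood of $1$. There are an open subgroup $\mathcal G'$ and a compact normal subgroup $\mathcal K\subseteq O$ of $\mathcal G'$ such that $\mathcal G'/\mathcal K$ is a Lie group. Moreover, $\mathcal G$ is a Lie group if and only if some neighbourhood of $1$ contains no nontrivial subgroup.
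\end{fact}

\section{Basic results}\label{sec:basic}

\begin{defin}
A \emph{test function} is a CL-formula $\psi\colon G\to[0,1]$ which is constant on the cosets of $\Gst$. It is a \emph{test function for $(E,E')$} if it equals $0$ on $E$ and $1$ outside $E'$. For $p,q\in S_G(\C)$ put
$$d_\psi(p,q):=\sup_{g,h\in G}|\psi(gph)-\psi(gqh)|.$$
\end{defin}

If $E$ is definable and $V\in\U$, then a test function for $(E,EV)$ exists. Indeed, over a suitable small model $M$, the sets $E\Gst$ and $(G\setminus EV)\Gst$ define disjoint closed subsets of the compact Hausdorff space $S_{G/\Gst}(M)$, and Urysohn's lemma applies. For such a $\psi$ we have $\psi(q)=0$ whenever $q\in[E]$, and $q\in[EV]$ whenever $\psi(q)<1$.

The function $d_\psi$ is a pseudometric, invariant under left and right translations. Since $\Gst$ is normal, Fact \ref{fact:stable}(2) applies to $\psi(yxz)$. Consequently,
\begin{equation}\label{eq:definable}
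g\mapsto\psi(gq)\quad\text{and}\quad g\mapsto d_\psi(qg,q')\quad\text{are CL-formulas, for all }q,q'\in S_G(\C).
\end{equation}

\begin{lema}\label{lem:fubini}
Let $\psi$ be a test function, $w(x_1,\dots,x_n)$ a group word, and $p_1,\dots,p_n\in\beta G$. Then the value of
$$\lim_{x_1\to p_1}\cdots\lim_{x_n\to p_n}\psi(w(x_1,\dots,x_n))$$
does not depend on the order in which the limits are taken.
\end{lema}

\begin{proof}
It is enough to exchange two adjacent limits, say $x\to p$ and $y\to q$. Fix values $\bar e$ for the variables of the outer limits. The inner limits together form a limit along a single ultrafilter. Let $\bar c\in\C'$ realize its global type. For $x,y\in G$ the inner limit is then $f(x,y):=\psi(w(\bar e,x,y,\bar c))$, which depends only on $x\Gst$ and $y$.

Let $\alpha=\lim_x\lim_yf$ and $\alpha'=\lim_y\lim_xf$, and take $\varepsilon>0$. Choosing $a_0,b_0,a_1,b_1,\dots$ in turn, we can arrange that $f(a_i,b_j)$ is within $\varepsilon$ of $\alpha$ for $i<j$, and within $\varepsilon$ of $\alpha'$ for $i>j$. By Fact \ref{fact:stable}(1), $\alpha=\alpha'$.
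\end{proof}

\begin{lema}\label{lem:rank}
Let $\psi$ be a test function and $n\ge1$. There is a function $R_n\colon S_G(\C)\to\omega$ with finite range such that:
\begin{enumerate}
\item $R_n$ is invariant under left and right translations;
\item each set $\{q:R_n(q)\ge j\}$ is closed;
\item every closed set on which $R_n$ is constant is a finite union of sets of $d_\psi$-diameter at most $1/n$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $Y_0=S_G(\C)$. Let $Y_{j+1}$ consist of those $q\in Y_j$ all of whose neighbourhoods meet $Y_j$ in a set of $d_\psi$-diameter greater than $1/n$. These sets are closed and translation invariant. We show that one of them is empty.

Suppose not. If an open set $O$ meets $Y_{j+1}$, then there are $g,h\in G$ and open sets $O_0,O_1\subseteq O$, both meeting $Y_j$, such that $\psi(gq_1h)-\psi(gq_0h)>1/n$ for all $q_0\in O_0$ and $q_1\in O_1$. Iterating, we get for each finite $\lambda$ elements $g_s,h_s$ $(s\in2^{<\lambda})$ and $a_\eta$ $(\eta\in2^\lambda)$ of $G$ such that
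$$\psi(g_sa_\eta h_s)-\psi(g_sa_{\eta'}h_s)\ge1/n\quad\text{whenever $\eta$ extends $s^\frown1$ and $\eta'$ extends $s^\frown0$.}$$
By compactness, the same holds when $\lambda$ is the least cardinal with $2^\lambda>2^{|T|}$. The $g_s$, the $h_s$ and the parameters of $\psi$ lie in a model of size $2^{|T|}$. Over this model the cosets $a_\eta\Gst$ have pairwise distinct types, contrary to Fact \ref{fact:stable}(3).

Now let $R_n(q)$ be the largest $j$ with $q\in Y_j$. Items (1) and (2) are clear. Every point of $Y_j\setminus Y_{j+1}$ has a neighbourhood meeting $Y_j$ in a set of diameter at most $1/n$, so (3) follows by compactness.
\end{proof}

For a fixed $\psi$, put $\rk(q):=(R_1(q),R_2(q),\dots)$, and order these sequences lexicographically.

\begin{cor}\label{cor:max}
Let $P\subseteq S_G(\C)$ be closed and nonempty. Then $\rk$ attains a maximum on $P$. The set $P^{\max}$ on which it is attained is totally bounded with respect to $d_\psi$.
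\end{cor}

\begin{proof}
Let $P_0=P$, and let $P_n$ be the subset of $P_{n-1}$ on which $R_n$ is largest. These sets are closed and nonempty, and $P^{\max}=\bigcap_nP_n$. Apply Lemma \ref{lem:rank}(3) to each $P_n$.
\end{proof}

The last lemma of this section says that externally definable sets are almost definable modulo $\Gst$.

\begin{lema}\label{lem:external}
Let $X\subseteq G$ be externally definable and $V\in\U$. There is a definable $X_0$ with $X_0\subseteq X\subseteq X_0V$.
\end{lema}

\begin{proof}
Take $\theta$ from Fact \ref{fact:honest}, and suppose that no finite union of sets $\theta(G,c)\subseteq X$ will serve as $X_0$. Recursively choose $a_i\in X\setminus\bigcup_{j<i}\theta(G,c_j)V$, and then $c_i$ with $\{a_0,\dots,a_i\}\subseteq\theta(G,c_i)\subseteq X$. Thus
$$a_i\in\theta(G,c_j)\ \text{ for } i<j,\qquad a_i\notin\theta(G,c_j)V\ \text{ for } i>j.$$
By Ramsey's theorem and compactness, some indiscernible sequence $(a_i,c_i)_{i<\omega}$ has the two displayed properties. For this sequence, $a_0\Gst$ meets $\theta(G,c_1)$, while $a_1\Gst$ is disjoint from $\theta(G,c_0)$. This contradicts the stability of $G/\Gst$.
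\end{proof}

\section{Small normal subgroups}\label{sec:normal}

The goal of this section is Proposition \ref{prop:normal}. The key point in the next lemma is that $V$ does not depend on $k$.

\begin{lema}\label{lem:shatter}
For every $U\in\U$ there is $V\in\U$ with $V\subseteq U$ such that, for all $k\ge1$ and all ultrafilters $p_1,\dots,p_k$ containing $V$, the ultrafilter $p_1*\dots*p_k$ contains a left translate of $U^2$.
\end{lema}

\begin{proof}
By NIP, there is $m\ge1$ for which there are no elements $x_j$ $(j\in J)$ and $y_I$ $(I\subseteq J)$, with $|J|>m$, such that $x_j^{-1}y_I\in U\iff j\in I$. Choose $V\in\U$ with $V^{2m}\subseteq U$.

Given $p_1,\dots,p_k$, consider the ultrafilter on $3k$-tuples defined by the iterated limit
$$\lim_{z_{1,0}\to p_1}\ \lim_{z_{1,1}\to p_1}\ \lim_{z_{1,2}\to p_1}\ \cdots\ \lim_{z_{k,0}\to p_k}\ \lim_{z_{k,1}\to p_k}\ \lim_{z_{k,2}\to p_k}.$$
Choose elements $z_{i,t}\in V$ realizing its type over $\emptyset$. For $\sigma\colon\{1,\dots,k\}\to\{0,1,2\}$ put $z_\sigma:=z_{1,\sigma(1)}\cdots z_{k,\sigma(k)}$.

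Suppose that $\sigma\le\tau$ pointwise. A limit in a variable that does not occur can be deleted. Hence the truth value of $z_\sigma^{-1}z_\tau\in U$ depends only on the set $J(\sigma,\tau):=\{i:\sigma(i)<\tau(i)\}$. Call this set \emph{good} if $z_\sigma^{-1}z_\tau\in U$.

\begin{claim}
Every subset of $\{1,\dots,k\}$ is good.
\end{claim}

\begin{proof}[Proof of claim]
Changing one factor of $z_\sigma$ multiplies it on the right by a conjugate of an element of $V^2$. As $V$ is normal and $V^{2m}\subseteq U$, all sets of size at most $m$ are good.

Suppose that $J$ is a minimal set which is not good, so $|J|>m$. For $j\in J$, let $\sigma_j$ be $1$ at $j$ and $0$ elsewhere. For $I\subseteq J$, let $\tau_I$ be $1$ on $I$, $2$ on $J\setminus I$, and $0$ outside $J$. Then $\sigma_j\le\tau_I$. The set $J(\sigma_j,\tau_I)$ equals $J\setminus\{j\}$ if $j\in I$, and $J$ otherwise. So $z_{\sigma_j}^{-1}z_{\tau_I}\in U\iff j\in I$, contrary to the choice of $m$.
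\end{proof}

Let $\psi$ be a test function for $(U,U^2)$. Since $\{1,\dots,k\}$ is good,
$$\lim_{a_1\to p_1}\ \lim_{b_1\to p_1}\cdots\lim_{a_k\to p_k}\ \lim_{b_k\to p_k}\psi\big((a_1\cdots a_k)^{-1}b_1\cdots b_k\big)=0.$$
Put $r=p_1*\dots*p_k$. By Lemma \ref{lem:fubini}, we can take all the limits in the $a_i$ outermost, which gives $\lim_{a\to r}\lim_{b\to r}\psi(a^{-1}b)=0$. So $\psi(a^{-1}r)<1$ for some $a\in G$, and then $aU^2\in r$.
\end{proof}

\begin{remark}\label{rem:small}
Let $U\in\U$, let $\psi$ be a test function for $(U^j,U^{j+1})$, and let $q\in[aU^j]$ for some $a\in G$. If $d_\psi(gq,q)<1$, then $g\in U^{2j+1}$.
\end{remark}

\begin{proof}
We have $\psi(a^{-1}q)=0$, so $\psi(a^{-1}gq)<1$ and $gq\in[aU^{j+1}]$. Hence $gx\in aU^{j+1}$ for some $x\in aU^j$. It follows that $g\in aU^{2j+1}a^{-1}=U^{2j+1}$.
\end{proof}

We now pass from independent products to arbitrary ones.

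\begin{lema}\label{lem:cover}
Let $U$ and $V$ be as in Lemma \ref{lem:shatter}. For every $k$, finitely many left translates of $U^5$ cover $V^k$.
\end{lema}

\begin{proof}
Let $\psi$ be a test function for $(U^2,U^3)$, and fix $n>k$. Let $\Sigma$ be the subsemigroup of $\beta G$ generated by the ultrafilters containing $V$, including the principal ones. Choose $r\in\Sigma$ with $R_n(r)$ as large as possible.

Let $g\in\langle V\rangle$. The closure of $\{vgr:v\in V\}$ in $S_G(\C)$ consists of the types $p*(gr)$ with $V\in p$. On this closure we have $R_n\ge R_n(r)$ by Lemma \ref{lem:rank}(1) and (2), and $R_n\le R_n(r)$ by the choice of $r$. So, by Lemma \ref{lem:rank}(3), there is a finite $F(g)\subseteq V$ such that every $vgr$ with $v\in V$ is within $1/n$ of some $fgr$ with $f\in F(g)$.

Put $F_0=\{1\}$ and $F_{j+1}=\bigcup_{g\in F_j}F(g)g$. By induction on $j$, using the left invariance of $d_\psi$, for every $g\in V^j$ there is $f\in F_j$ with $d_\psi(gr,fr)\le j/n$. For $j=k$ this gives $d_\psi(f^{-1}gr,r)<1$. By Lemma \ref{lem:shatter} and Remark \ref{rem:small}, $f^{-1}g\in U^5$. Thus $V^k\subseteq F_kU^5$.
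\end{proof}

By a \emph{length function} we mean a map $\ell\colon G\to[0,1]$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. No definability is claimed for the subgroup $N$ below.

\begin{prop}\label{prop:normal}
For every $U\in\U$ there are $V\in\U$ with $V\subseteq U$ and a normal subgroup $N\subseteq U^{11}$ of $G$ such that $\langle V\rangle$ meets at most $2^{\aleph_0}$ cosets of $N$.
\end{prop}

\begin{proof}
Take $V$ from Lemma \ref{lem:shatter}, and let $\psi$ be a test function for $(U^5,U^6)$.

Fix $n\ge1$. Let $j$ be the largest value of $R_n$ on $\bigcup_k[V^k]$, and choose $k$ such that it is attained on $[V^k]$. Put
$$Q_n:=\{q\in[V^k]:R_n(q)=j\},\qquad Q_n':=\{q\in[V^{k+1}]:R_n(q)=j\}.$$
Both sets are closed and invariant under conjugation, and $Q_n\subseteq VQ_n\subseteq Q_n'$. Hence
$$\ell_n(g):=\sup_{q\in Q_n}d_\psi(gq,q)$$
is a length function invariant under conjugation.

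By Lemma \ref{lem:rank}(3), partition $Q_n'$ into finitely many cells of diameter at most $1/n$. From each cell that meets $Q_n$ pick a type in $Q_n$, obtaining $q_1,\dots,q_s$. For $v,v'\in V$, write $v\sim_nv'$ if $vq_i$ and $v'q_i$ lie in the same cell for every $i\le s$. This equivalence relation has finitely many classes. Suppose that $v\sim_nv'$ and $q\in Q_n$, and let $q_i$ lie in the cell of $q$. Then
$$d_\psi(v'q,vq)\le d_\psi(v'q,v'q_i)+d_\psi(v'q_i,vq_i)+d_\psi(vq_i,vq)\le3/n.$$
So $v\sim_nv'$ implies $\ell_n(v^{-1}v')\le3/n$.

Let $N:=\{g\in G:\lim_n\ell_n(g)=0\}$. This is a normal subgroup. If $v\sim_nv'$ for all $n$, then $vN=v'N$. So the image of $V$ in $G/N$ has size at most $2^{\aleph_0}$, and so does the subgroup it generates.

Finally, let $g\in N$. Choose $n$ with $\ell_n(g)<1$, and take $q\in Q_n$. By Lemma \ref{lem:cover}, $q$ concentrates on a left translate of $U^5$. By Remark \ref{rem:small}, $g\in U^{11}$.
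\end{proof}

\section{The main theorem}\label{sec:main}

We first show that an arbitrary subgroup leaves some nearby definable set almost invariant.

\begin{prop}\label{prop:envelope}
Let $C$ be any subgroup of $G$, let $D\supseteq C$ be definable, and let $V\in\U$. There are a set $Z\subseteq G$ and a definable set $E$ such that
$$C\subseteq Z=ZC\subseteq DC\qquad\text{and}\qquad Z\subseteq E\subseteq ZV^2.$$
\end{prop}

\begin{proof}
Let $I$ be a minimal left ideal of $\beta C$ and $u\in I$ an idempotent. Put
$$X:=\{x\in G:x^{-1}D\in u\},\qquad Z:=XC.$$
Since $D\supseteq C\in u$, we have $1\in X\subseteq DC$. This gives the first chain of inclusions.

If $c\in\C'$ realizes the type $u$, then $X=\{x\in G:xc\in D(\C')\}$, so $X$ is externally definable. By Lemma \ref{lem:external}, there is a definable $X_0$ with $X_0\subseteq X\subseteq X_0V$. Let $\psi$ be a test function for $(X_0V,X_0V^2)$.

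For $x\in X$ we have $x^{-1}D\in u=u*u$, which means that $\{g:xg\in X\}\in u$. As $\psi$ vanishes on $X$, we get
\begin{equation}\label{eq:idem}
\psi(xu)=0\quad\text{for all }x\in X.
\end{equation}

By Fact \ref{fact:ellis}, each element of $I$ is a limit of left translates of any other element of $I$. So, by Lemma \ref{lem:rank}(1) and (2), $R_4$ is constant on the image of $I$ in $S_G(\C)$. This image is closed and contains $Cu$. By Lemma \ref{lem:rank}(3), there is a finite $C_0\subseteq C$ such that every $cu$ with $c\in C$ is within $1/4$ of some $c_0u$ with $c_0\in C_0$. By \eqref{eq:definable}, the function
$$\varphi(x):=\min_{c_0\in C_0}\psi(xc_0u)$$
is a CL-formula. Choose a definable $E$ with $\{\varphi\le1/4\}\subseteq E\subseteq\{\varphi<1\}$.

If $z\in Z$, then $zc\in X$ for some $c\in C$. By \eqref{eq:idem}, $\psi(zcu)=0$, and therefore $\varphi(z)\le1/4$. So $Z\subseteq E$.

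If $y\in E$, then $\psi(yc_0u)<1$ for some $c_0\in C_0$. As $C\in u$, we get $\psi(yc)<1$ for some $c\in C$. Thus $y\in X_0V^2C=X_0CV^2\subseteq ZV^2$.
\end{proof}

When $T$ is stable, we have $\{1\}\in\U$, and the next corollary is Hrushovski's theorem for subgroups of $G$.

\begin{cor}\label{cor:open}
Let $C$ be a type-definable subgroup containing a definable superset of $\Gst$. Then $C$ is an intersection of definable subgroups.
\end{cor}

\begin{proof}
Choose $V\in\U$ with $V\subseteq C$, and let $D\supseteq C$ be definable. In Proposition \ref{prop:envelope} we then have $ZV^2=Z$, so $Z=E$ is definable. The definable subgroup $\{g:Zg=Z\}$ contains $C$ and is contained in $Z\subseteq D^2$. By Remark \ref{rem:roots}, the sets $D^2$ intersect in $C$.
\end{proof}

We now prove the main theorem in a stronger form.

\begin{teor}\label{thm:length}
Let $H\ge\Gst$ be a type-definable subgroup and $D\supseteq H$ a definable set. There is a length function $\ell$ on $G$ which is a CL-formula and satisfies the following, where $B:=\{g:\ell(g)<1\}$.
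\begin{enumerate}
\item $\ell$ vanishes on $H$, and $B\subseteq D$.
\item For every $\varepsilon>0$, finitely many left translates of $\{g:\ell(g)\le\varepsilon\}$ cover $B$.
\item If $H$ is normal, then $\ell$ is invariant under conjugation.
\end{enumerate}
\end{teor}

\begin{proof}
Choose a definable symmetric $D_1\supseteq H$ with $D_1^{17}\subseteq D$, normal if $H$ is normal. Choose $U\in\U$ with $U^{11}\subseteq D_1$, and take $V$ and $N$ from Proposition \ref{prop:normal}. Then $C:=NH$ is a subgroup contained in $D_1^2$. Proposition \ref{prop:envelope} gives a set $Z$ and a definable set $E$ with
\begin{equation}\label{eq:ZE}
C\subseteq Z=ZC\subseteq D_1^4,\qquad Z\subseteq E\subseteq ZV^2.
\end{equation}
If $H$ is normal, then so is $C$, and we replace each of $Z$ and $E$ by the union of its conjugates. This preserves \eqref{eq:ZE} and the definability of $E$. Note that $E\subseteq D_1^6$, and that
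\begin{equation}\label{eq:EH}
EH\subseteq ZV^2H=ZHV^2=ZV^2\subseteq EV^2.
\end{equation}

\begin{claim}
Finitely many right translates of $E$ cover $EV^3$.
\end{claim}

\begin{proof}[Proof of claim]
There is a set $F$ of size at most $2^{\aleph_0}$ with $V^5\subseteq NF$. Then
$$EV^3\subseteq ZV^5\subseteq ZNF=ZF\subseteq\bigcup_{f\in F}Ef.$$
The sets $EV^3$ and $Ef$ are definable and $F$ is small. By saturation, finitely many of the $Ef$ suffice.
\end{proof}

Let $\psi$ be a test function for $(EV^2,EV^3)$, and define
$$Q:=[EV^3]^{\max},\qquad Q_0:=Q\cap[EH].$$
By Corollary \ref{cor:max}, $Q$ is totally bounded. By the claim, every type in $[EV^3]$ is a right translate of a type in $[E]$. So the maximum of $\rk$ on $[EV^3]$ is attained on $[E]$, and $Q_0$ is nonempty. By \eqref{eq:EH}, $Q_0$ is the set of all types in $[EH]$ having this maximal rank, and $\psi$ vanishes on $Q_0$. In particular, $Q_0h=Q_0$ for $h\in H$. If $H$ is normal, then $Q_0$ is also invariant under conjugation.

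Let $\hat d$ be the Hausdorff distance induced by $d_\psi$ on nonempty sets of types, and put
$$\ell(g):=\hat d(Q_0g,Q_0).$$
Translations are isometries, so $\hat d(Q_0g,Q_0g')=\ell(gg'^{-1})$. Hence $\ell$ is a length function. It vanishes on $H$, and it satisfies (3). If $Q_1$ is a finite $\varepsilon$-net in $Q_0$, then $\ell(g)$ is within $2\varepsilon$ of $\hat d(Q_1g,Q_1)$, which is a CL-formula by \eqref{eq:definable}. So $\ell$ is a CL-formula.

Let $g\in B$ and $q\in Q_0$. There is $q'\in Q_0$ with $d_\psi(qg,q')<1$. Since $\psi(q')=0$, we get $\psi(qg)<1$, that is, $qg\in[EV^3]$. This has two consequences.

First, $q\in[EV^2]$ and $qg\in[EV^3]$, so $g\in(EV^2)^{-1}EV^3\subseteq D_1^{17}\subseteq D$. This completes the proof of (1).

Second, $\rk(qg)=\rk(q)$, so $qg\in Q$. Thus $Q_0g\subseteq Q$ for all $g\in B$. The nonempty subsets of the totally bounded space $Q$ form a totally bounded space under $\hat d$. So, for each $\varepsilon>0$, there is a finite $F\subseteq B$ such that every $g\in B$ satisfies $\ell(gf^{-1})\le\varepsilon$ for some $f\in F$. This covers $B$ by finitely many right translates of $\{\ell\le\varepsilon\}$. Taking inverses gives (2).
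\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Fact \ref{fact:HP}, $H\ge\Gst$. Take $\ell$ from Theorem \ref{thm:length}, and choose a definable $A$ with $\{\ell\le1/4\}\subseteq A\subseteq\{\ell<1/2\}$. Replacing $A$ by $A\cap A^{-1}$, we make it symmetric. If $H$ is normal, we also intersect it with all its conjugates. Both operations preserve the two inclusions. Then $H\subseteq A\subseteq D$ and $A^2\subseteq B$. By Theorem \ref{thm:length}(2), finitely many left translates of $A$ cover $B$.
\end{proof}

\section{The structure of $G/\Gst$}\label{sec:structure}

We will use the following observation. Suppose that $\ell$ is a length function which is a CL-formula and is invariant under conjugation, and let $L=\{\ell=0\}$. By compactness, every definable superset of $L$ contains some $\{\ell<\varepsilon\}$, and conversely each $\{\ell<\varepsilon\}$ contains a definable superset of $L$. So the topology of $G/L$ is given by the bi-invariant metric $\ell(x^{-1}y)$. By saturation, this metric is complete.

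\begin{prop}\label{prop:lie}
Let $H\ge\Gst$ be a normal type-definable subgroup and $D\supseteq H$ a definable set. There is a normal type-definable subgroup $L$ with $H\le L\subseteq D$ such that $G/L$ is a Lie group.
\end{prop}

\begin{proof}
Take $\ell$ from Theorem \ref{thm:length}, and let $\mathcal G:=G/\{\ell=0\}$. The closed ball of radius $1/2$ in $\mathcal G$ is complete and totally bounded, so $\mathcal G$ is locally compact. Apply Fact \ref{fact:GY} to this ball to obtain $\mathcal G'$ and $\mathcal K$. Since $\mathcal G'/\mathcal K$ is a Lie group, there is a ball $O\subseteq\mathcal G'$ around $1$ such that every subgroup contained in $O\mathcal K$ is contained in $\mathcal K$.

Let $\mathcal K_0$ be the intersection of all conjugates of $\mathcal K$ in $\mathcal G$. The set $O\mathcal K_0$ is normal. So, if a subgroup is contained in $O\mathcal K_0$, then all its conjugates lie in $\mathcal K$, and it lies in $\mathcal K_0$. By the second part of Fact \ref{fact:GY}, $\mathcal G/\mathcal K_0$ is a Lie group.

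Let $L$ be the preimage of $\mathcal K_0$ in $G$, so that $H\le L\subseteq\{\ell<1\}\subseteq D$. The quotient metric on $\mathcal G/\mathcal K_0$ comes from the length function $\ell'(g):=\inf_{k\in L}\ell(k^{-1}g)$. As $\mathcal K_0$ is compact, $\ell'$ is a uniform limit of minima of finitely many translates of $\ell$, and its zero set is $L$. So $\ell'$ is a CL-formula, $L$ is type-definable, and $G/L\cong\mathcal G/\mathcal K_0$ as topological groups.
\end{proof}

\begin{lema}\label{lem:discrete}
Let $L\ge\Gst$ be a normal type-definable subgroup such that $G/L$ is a Lie group. If $\Gso L/L$ has finite exponent, then $L$ is definable.
\end{lema}

\begin{proof}
Let $\Lambda$ be the identity component of $G/L$, and let $K\ge\Gst$ be a $\emptyset$-definable subgroup. By Corollary \ref{cor:open}, $KL$ is an intersection of definable subgroups. Each of them has open image in $G/L$, and this image contains $\Lambda$. So $\Lambda\subseteq KL/L$.

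By compactness, the intersection of all these groups $KL$ is $\Gso L$. Hence $\Lambda$ has finite exponent. Being a connected Lie group, it is trivial. So $G/L$ is discrete, which means that $L$ is definable.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:structure}}]
(1) For each $U\in\U$, Proposition \ref{prop:lie} gives a normal type-definable $L_U$ with $\Gst\le L_U\subseteq U$ and $G/L_U$ a Lie group. The diagonal map $G/\Gst\to\prod_{U\in\U}G/L_U$ is continuous. It is a topological embedding because $UL_U\subseteq U^2$. If $(g_UL_U)_U$ is in the closure of its image, then the small partial type $\{x\in g_UL_U:U\in\U\}$ is finitely satisfiable, and so it is realized. Thus the image is closed. A closed subgroup of a product of Lie groups is the inverse limit of the closures of its projections to the finite subproducts, and these are Lie groups.

(2) Let $D\supseteq\Gst$ be definable. Take $\ell$ and $B$ from Theorem \ref{thm:length} for $H=\Gst$, and put $L:=\{\ell=0\}$. For $g\in G$, consider the type-definable subgroup $C_g:=\{x\in G:[x,g]\in L\}$.

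The set $B/L$ is a totally bounded metric space, so it has size at most $2^{\aleph_0}$. It is also invariant under conjugation. Therefore, for $g\in B$, the centralizer $C_g$ has bounded index and contains $G^{00}$. In other words, $B\subseteq C_x$ for every $x\in G^{00}$.

Now $B$ contains a definable superset of $\Gst$. By Corollary \ref{cor:open}, each such $C_x$ is an intersection of definable subgroups. All of them contain $\Gst$, so $\Gso\le C_x$. Thus $[G^{00},\Gso]\le L\subseteq D$. As $D$ was arbitrary, (2) follows.

(3) By (2), $\Gso/\Gst$ is central in $G/\Gst$. Given $n\ge1$, the set $P:=\{y^n:y\in\Gso\}\Gst$ is therefore a normal type-definable subgroup. By Proposition \ref{prop:lie}, $P$ is the intersection of the normal type-definable subgroups $L\ge P$ with $G/L$ a Lie group. For each such $L$, the group $\Gso L/L$ has exponent dividing $n$. By Lemma \ref{lem:discrete}, $L$ is definable, and so it contains $\Gso$. Hence $P=\Gso$.
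\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exponent}}]
Let $H\ge\Gst$ be a type-definable subgroup, and let $D\supseteq H$ be definable. By Proposition \ref{prop:lie} and Lemma \ref{lem:discrete}, there is a definable normal subgroup $L$ with $\Gst\le L\subseteq D$. By Corollary \ref{cor:open}, $HL$ is an intersection of definable subgroups, and $H\le HL\subseteq D^2$. The sets $D^2$ intersect in $H$, so $H$ is an intersection of definable subgroups. For $H=\Gst$ this says that $\Gst=\Gso$.
\end{proof}

For rings, no assumption on the exponent is needed.

\begin{cor}
Let $R$ be a unital ring definable in an NIP theory, and $I$ a type-definable left ideal with $R/I$ stable. Then $I$ is an intersection of definable left ideals.
\end{cor}

\begin{proof}
Let $D\supseteq I$ be definable. Proposition \ref{prop:lie}, applied to $(R,+)$, gives $L$ with $I\le L\subseteq D$ and $R/L$ a Lie group. Choose a definable $D'\supseteq L$ whose image in $R/L$ contains no nontrivial subgroup. For $x\in R$, the set $Rx$ is an additive subgroup, so $Rx\subseteq D'$ if and only if $Rx\subseteq L$. Hence $\{x:Rx\subseteq L\}$ is a definable left ideal lying between $I$ and $D$.
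\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorems \ref{thm:main} and \ref{thm:exponent} need NIP, although their hypotheses on the quotient make sense in any theory.

\begin{example}
Let $M_n$ be the two-sorted structure consisting of the Boolean algebra of subsets of $\{1,\dots,n\}$, the ordered group $\mathbb Z$, and the cardinality map $a\mapsto|a|$. Work in a monster model of the theory of a nonprincipal ultraproduct of the $M_n$. Let $G$ be the Boolean sort under symmetric difference, a group of exponent $2$. Let $m(a)$ be the standard part of the ratio of $|a|$ to the cardinality of the top element, and put $H:=\{a:m(a)=0\}$.

We check that $G/H$ is stable. Let $b$ be a finite tuple, and let $c$ range over the atoms of the algebra generated by its Boolean coordinates. If $|a\cap c|=|a'\cap c|$ for all $c$, then $a\equiv_ba'$, because in each $M_n$ this is witnessed by a permutation. If only $m(a\cap c)=m(a'\cap c)$ for all $c$, we can change $a'$ by an element of $H$ to make the cardinalities agree. So $\tp(aH,b)$ is determined by $\tp(b)$ and the numbers $m(a\cap t(b))$, where $t$ is a Boolean term.

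Now let $(a_i,b_i)_{i<\omega}$ be indiscernible. The numbers $m(a_i\cap t(b_j))$ are inner products of two bounded sequences in $L^2(m)$. By weak compactness, their two iterated limits agree. Hence $m(a_0\cap t(b_1))=m(a_1\cap t(b_0))$, which proves stability.

A definable $A\supseteq H$ contains $\{m\le1/k\}$ for some $k$, and then $A^k=G$. So $H$ lies in no proper definable subgroup. Moreover, $G$ contains infinitely many elements whose pairwise symmetric differences have measure $1/2$. So, if $A\subseteq\{m<1/4\}$, then finitely many translates of $A$ cannot cover $A^k$, and $A$ is not an approximate subgroup.
\end{example}

The second example shows that stability of $G/H$ cannot be omitted from Theorem \ref{thm:main}, even in o-minimal theories.

\begin{example}
Let $G$ be the group of maps $x\mapsto ax+b$ with $a>0$ over a monster real closed field, and fix a positive infinite element $t$. Define $B_n\subseteq G$ by $t^{-1/n}\le a\le t^{1/n}$ and $|b|\le t^{1/n}$. Then $H:=\bigcap_nB_n$ is a type-definable subgroup.

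Let $A$ be definable and symmetric, with $H\subseteq A\subseteq B_1$. Then $A\supseteq B_n$ for some $n$. Conjugating the translations with $|b|\le1$ by the $3n$-th power of the map $x\mapsto t^{1/n}x$, we see that $A^{6n+1}$ contains the translations by $2jt^2$ for all $j<\omega$. No two of these lie in one left translate of $A$, since $|b|\le t^2+t$ on $A^2$. So $A$ is not an approximate subgroup.
\end{example}

The subgroup in the last example is not normal. We do not know whether stability is needed for normal subgroups.

\begin{question}
Let $G$ be definable in an NIP theory. Is every normal type-definable subgroup of $G$ an intersection of definable approximate subgroups?
\end{question}

Our proofs use the definability of $G$, for instance to know that the sets $EV$ are definable. The subgroup $\Gst$ also exists for type-definable groups \cite{HP18}, which suggests a second question.

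\begin{question}
Does Theorem \ref{thm:main} hold for type-definable $G$, with relatively definable approximate subgroups?
\end{question}

\end{document}
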